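\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\tp}{tp}

\title{Regarding triangle packings and clique partitions in two and three colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_r(n)$ denote the number of edge-disjoint monochromatic triangles that can be guaranteed in an $r$-coloring of the edges of $K_n$. Erd\H{o}s conjectured that $N_2(n)\sim n^2/12$, and Gruslys and Letzter proved this with the help of a computer search. We solve the problem for three colors exactly. For all large $n$, $N_3(n)$ is the number of edges inside the parts of a balanced partition of $K_n$ into $16$ parts, so $N_3(n)\sim n^2/32$, and the extremal colorings are the balanced blow-ups of the Ramsey colorings of $K_{16}$. The proof rests on an inequality for quadratic forms that allows induction on the number of colors. The same inequality gives a short computer-free proof of Erd\H{o}s's conjecture. It also shows that the clique partition numbers of an $n$-vertex graph and its complement sum to at most $(3/10+o(1))n^2$, improving the upper bound in a problem of de Caen, Erd\H{o}s, Pullman and Wormald.
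\end{abstract}

\section{Introduction}

An \emph{$r$-coloring} $\chi$ of $K_n$ is a partition of its edges into graphs $G_1,\dots,G_r$. We write $\tp(\chi)$ for the largest number of edge-disjoint monochromatic triangles in $\chi$, and $N_r(n)$ for the minimum of $\tp(\chi)$ over all $r$-colorings of $K_n$. The \emph{clique partition number} $\cp(G)$ is the least number of cliques into which the edges of $G$ can be partitioned, and $\cp(G,k)$ is the least number when the cliques may have at most $k$ vertices. These quantities are linked by the identity
\begin{equation}\label{eq:link}
\sum_{i=1}^r\cp(G_i,3)=\binom n2-2\tp(\chi).
\end{equation}
In this paper we study the extremal problems for $\tp(\chi)$ and for $\sum_i\cp(G_i)$. The best previous results on both concern two colors and depend on computer searches.

\subsection[]{Triangle packings in colorings of $K_n$}

If one color is a balanced complete bipartite graph, then all monochromatic triangles lie inside its two sides, so $N_2(n)\le n^2/12$. Erd\H{o}s \cite{Erdos} conjectured that this is asymptotically tight. Erd\H{o}s, Faudree, Gould, Jacobson and Lehel \cite{EFGJL} proved the asymptotic lower bound $3n^2/55$, and Keevash and Sudakov \cite{KS} raised it to $n^2/12.89$. In 2020, Tyomkyn \cite{Tyomkyn} settled the case in which one color is triangle-free, and Gruslys and Letzter \cite{GL} proved the full conjecture:
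\begin{equation}\label{eq:GL}
N_2(n)=(1+o(1))\frac{n^2}{12}.
\end{equation}
The last three papers all start from a computer search over small colorings, which in \cite{GL} extends to $22$ vertices. Tyomkyn asked what happens with more colors.

\begin{question}[Tyomkyn \cite{Tyomkyn}]\label{q:T}
Given $r\ge2$ and a graph $H$, how many edge-disjoint monochromatic copies of $H$ must an $r$-coloring of $K_n$ contain?
\end{question}

For triangles, Ramsey colorings provide a construction. Call a coloring \emph{good} if it has no monochromatic triangle, and let $R_r$ be the least $q$ such that $K_q$ has no good $r$-coloring. Then $R_2=6$ and $R_3=17$ \cite{GG}, and $K_{16}$ has two good $3$-colorings up to isomorphism \cite{KaS}. A \emph{blow-up} of a coloring $\chi_0$ of $K_q$ is a coloring with vertex parts $V_1,\dots,V_q$ in which all edges between $V_i$ and $V_j$ have color $\chi_0(ij)$. The edges inside the parts are colored arbitrarily. The blow-up is \emph{balanced} if the part sizes differ by at most one, and we then write
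$$I_q(n):=\sum_{i=1}^q\binom{|V_i|}{2}\le\frac{n^2}{2q}.$$
If $\chi_0$ is good, every monochromatic triangle of the blow-up uses an edge inside a part. Hence
\begin{equation}\label{eq:upper}
N_r(n)\le I_{R_r-1}(n).
\end{equation}
For three colors this gives $N_3(n)\le n^2/32$, whereas greedy packing and Tur\'an's theorem guarantee only about $n^2/96$ triangles. Our main result, proved in Section \ref{sec:exact}, answers Question \ref{q:T} for triangles and three colors.

\begin{thm}\label{thm:main}
For all sufficiently large $n$,
$$N_3(n)=I_{16}(n)=\frac{n^2}{32}-\frac n2+O(1).$$
Moreover, a $3$-coloring $\chi$ of $K_n$ has $\tp(\chi)=I_{16}(n)$ if and only if it is a balanced blow-up of a good $3$-coloring of $K_{16}$.
\end{thm}

Thus (\ref{eq:upper}) is exact for three colors, although by (\ref{eq:GL}) it is not even asymptotically tight for two.

Jacobson conjectured (see \cite{EFGJL,Tyomkyn}) that every $2$-coloring of $K_n$ has $(1-o(1))n^2/20$ edge-disjoint triangles of a \emph{single} color, with blow-ups of the good coloring of $K_5$ being extremal. Theorem \ref{thm:main} gives the three-color analogue at once. For tightness, share the edges inside the parts equally among the colors.

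\begin{cor}
For all sufficiently large $n$, every $3$-coloring of $K_n$ has $\lceil I_{16}(n)/3\rceil$ edge-disjoint triangles of the same color, and this is best possible.
\end{cor}

The asymptotic part of Theorem \ref{thm:main} is a case of a bound for any number of colors, which we prove in Section \ref{sec:frac}. Put $s_0=1$ and $s_r=rs_{r-1}+1$, so that $s_1,s_2,s_3,s_4=2,5,16,65$. These are the upper bounds on $R_r-1$ found by Greenwood and Gleason \cite{GG}.

\begin{thm}\label{thm:general}
For every fixed $r\ge1$,
$$N_r(n)\ge\frac{n^2}{2\max\{3s_{r-1},\,s_r\}}-o(n^2)\qquad\text{and}\qquad N_r(n)\ge\frac{n^2}{3(R_r-1)}-o(n^2).$$
\end{thm}

The first bound is tight for $r=1,2,3$, and for $r=2$ it yields a proof of (\ref{eq:GL}) that uses no computer. The second shows that (\ref{eq:upper}) is asymptotically within a factor $3/2$ of the truth for every $r$.

\subsection[]{Clique partitions of $G$ and $\overline G$}

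Let $\mathcal G_n$ be the set of graphs on $n$ vertices. In 1986, de Caen, Erd\H{o}s, Pullman and Wormald \cite{DEPW} showed that the maximum of $\cp(G)+\cp(\overline G)$ over $\mathcal G_n$ lies asymptotically between $\frac7{25}n^2$ and $\frac{13}{30}n^2$. Rohatgi, Urschel and Wellens \cite{RUW} improved the two constants to $\frac{23}{82}\approx0.2805$ and $0.3186$. Their upper bound combines Ramsey-type arguments with a computer search that reaches $20$ vertices. In Section \ref{sec:cp} we remove about half of the gap they left.

\begin{thm}\label{thm:cp}
For all $G\in\mathcal G_n$,
$$\cp(G)+\cp(\overline G)\le\cp(G,4)+\cp(\overline G,4)\le\frac3{10}n^2+o(n^2).$$
\end{thm}

We do not determine the constant in this problem. For three colors, Theorem \ref{thm:main} and (\ref{eq:link}) give the exact maximum of $\sum_i\cp(G_i,3)$, and allowing larger cliques changes it by less than a third of one percent.

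\begin{cor}\label{cor:cp3}
With the maximum taken over all $3$-colorings of $K_n$,
$$\frac{41}{94}n^2-O(n)\le\max\ \sum_{i=1}^3\cp(G_i)\le\frac7{16}n^2+O(n).$$
\end{cor}

\section{Fractional triangle packings}\label{sec:frac}

In this section we prove Theorem \ref{thm:general}. Like Keevash and Sudakov \cite{KS}, we pass to a linear programming relaxation, but we work with its dual. A \emph{fractional cover} of a coloring $\chi$ is a weighting $t$ of the edges by numbers in $[0,1]$ in which every monochromatic triangle has total weight at least $1$. Let $\tp^*(\chi)$ be the least total weight of a fractional cover. By duality, this is the largest size of a fractional packing of monochromatic triangles. The next fact is the theorem of Haxell and R\"odl, applied to each color.

\begin{fact}[Haxell and R\"odl \cite{HR}]\label{fact:HR}
For fixed $r$, every $r$-coloring $\chi$ of $K_n$ satisfies $\tp(\chi)\ge\tp^*(\chi)-o(n^2)$.
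\end{fact}

The Greenwood--Gleason bound rests on the observation that, in a good coloring, the neighborhood of a vertex in one color contains no edge of that color. To carry this induction over to fractional covers, we need a way to combine inequalities that hold in the individual neighborhoods.

\begin{definition}
A symmetric matrix $F$ indexed by a finite set $V$ is \emph{dominant} if $p^TFp\ge\left(\sum_{x}p_x\right)^2$ for every nonnegative vector $p\in\mathbb R^V$.
\end{definition}

The following lemma is our main tool. The first half of its proof is a weighted form of the Caro--Wei inequality.

\begin{lem}\label{lem:key}
Let $A$ and $K$ be symmetric nonnegative matrices indexed by $V$, where $K$ has positive diagonal, and put $N(y)=\{x: A(x,y)>0\}$. Suppose that for every $y\in V$ there is a dominant matrix $D_y$ indexed by $N(y)$ with
\begin{equation}\label{eq:local}
K(x,x')\ge\sqrt{A(x,y)A(x',y)}\;D_y(x,x')\qquad\text{for all }x,x'\in N(y).
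\end{equation}
Then $p^TAp\le p^TKp$ for every nonnegative $p$.
\end{lem}

\begin{proof}
By continuity we may assume that $p$ is positive, so that $P(x):=\sum_{x'}K(x,x')p_{x'}>0$. Fix $y$, and for $x\in N(y)$ put
$$f_x=\frac{\sqrt{A(x,y)}}{P(x)},\qquad q_x=\frac{A(x,y)p_x}{P(x)}.$$
Let $\sigma=\sum_xq_x$. We use in turn the dominance of $D_y$, inequality (\ref{eq:local}), and $2f_xf_{x'}\le f_x^2+f_{x'}^2$ to get
$$\sigma^2\le q^TD_yq\le\sum_{x,x'\in N(y)}K(x,x')p_xp_{x'}f_xf_{x'}\le\sum_{x\in N(y)}p_xP(x)f_x^2=\sigma.$$
Hence $\sum_xA(x,y)p_x/P(x)\le1$ for every $y$. Multiplying by $p_yP(y)$, summing over $y$, and using the symmetry of $A$, we obtain
$$p^TKp\ge\sum_{x,y}A(x,y)p_xp_y\cdot\frac12\left(\frac{P(y)}{P(x)}+\frac{P(x)}{P(y)}\right)\ge p^TAp.\qedhere$$
\end{proof}

For the induction we allow some pairs to have no color. In a \emph{partial $r$-coloring} of $V$, each pair $xx'$ either has one of $r$ colors or is \emph{blank}, and all diagonal pairs $xx$ are blank. A fractional cover of a partial coloring is defined as before, with the added requirement that blank pairs have weight $1$.

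Let $F_0\equiv1$. For $r\ge1$, let $F_r$ be the function that is linear on $[0,\frac13]$ and on $[\frac13,1]$, with
$$F_r(0)=0,\qquad F_r(1/3)=s_{r-1},\qquad F_r(1)=s_r.$$

\begin{thm}\label{thm:dominant}
If $t$ is a fractional cover of a partial $r$-coloring of $V$, then the matrix with entries $F_r(t(xx'))$ is dominant.
\end{thm}

\begin{proof}
We use induction on $r$. For $r=0$ the matrix is the all-ones matrix, so let $r\ge1$. Write $z^+=\max\{z,0\}$, and put
$$a(t)=(1-3t)^+,\qquad b(t)=\tfrac12(3t-1)^+.$$
Comparing values at $t=0,\frac13,1$ shows that
\begin{equation}\label{eq:recursion}
F_r=1-a+(r-1)F_{r-1}+s_{r-1}b.
\end{equation}
For each color $i$ we define two matrices. On pairs of color $i$, let $A_i=a(t)$ and $K_i=s_{r-1}b(t)$. On all other pairs, let $A_i=0$ and $K_i=F_{r-1}(t)$.

We check that Lemma \ref{lem:key} applies to $A_i$ and $K_i$. Fix $y$, restrict the coloring to $N(y)$, and make every pair of color $i$ blank, with weight $1$. This gives a fractional cover of a partial $(r-1)$-coloring, and we let $D_y$ be the dominant matrix supplied by the induction hypothesis. On pairs that did not have color $i$ we have $D_y=K_i$, so (\ref{eq:local}) holds because the entries of $A_i$ are at most $1$. If $xx'$ had color $i$, then $D_y(x,x')=s_{r-1}$ and $xx'y$ is a monochromatic triangle. Therefore
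$$\sqrt{A_i(x,y)A_i(x',y)}\le\frac{2-3t(xy)-3t(x'y)}{2}\le\frac{3t(xx')-1}{2}\le b(t(xx')),$$
and (\ref{eq:local}) holds here too.

The lemma now gives $p^T\sum_i(K_i-A_i)p\ge0$ for all $p\ge0$. On every pair,
$$\sum_iA_i=a(t)\qquad\text{and}\qquad\sum_iK_i=(r-1)F_{r-1}(t)+s_{r-1}b(t).$$
(For blank pairs, this uses $a(1)=0$, $b(1)=1$ and $F_{r-1}(1)=s_{r-1}$.) By (\ref{eq:recursion}), the matrix $\sum_i(K_i-A_i)$ has entries $F_r(t)-1$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $t$ be a minimum fractional cover of an $r$-coloring $\chi$ of $K_n$. Taking $p$ to be the all-ones vector in Theorem \ref{thm:dominant} gives
\begin{equation}\label{eq:sumF}
\sum_{e\in E(K_n)}F_r(t(e))\ge\frac{n(n-s_r)}2.
\end{equation}
Since $F_r(t)\le\max\{3s_{r-1},s_r\}\,t$, it follows that
\begin{equation}\label{eq:frac}
\tp^*(\chi)\ge\frac{n(n-s_r)}{2\max\{3s_{r-1},s_r\}}.
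\end{equation}

For the second bound, let $k=R_r-1<n$, and let $S$ be a set of $k$ vertices spanning the least total weight. Take any $x\notin S$. By the choice of $S$, no vertex has a larger weighted degree within $S\cup\{x\}$ than $x$ does. This set contains a monochromatic triangle, whose three degrees sum to at least $2$. So the edges from $x$ to $S$ have weight at least $2/3$. Summing over $x$, we find a vertex of $S$ whose weighted degree in $K_n$ is at least $2(n-k)/(3k)$. Deleting this vertex and repeating gives
$$\tp^*(\chi)\ge\sum_{j=k+1}^n\frac{2(j-k)}{3k}\ge\frac{(n-k)^2}{3k}.$$
Both bounds now follow from Fact \ref{fact:HR}.
\end{proof}

\begin{remark}
The two terms in the maximum correspond to two constructions. One can blow up a good $r$-coloring and give weight $1$ to the edges inside the parts. Alternatively, one can blow up a good $(r-1)$-coloring, fill the parts with the last color, and give those edges weight $1/3$. The second construction is better for $r=2$, since $3\cdot2>5$, and the first is better for $r=3$, since $3\cdot5<16$. For $r=3$, the bound (\ref{eq:frac}) is attained whenever $16$ divides $n$.
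\end{remark}

\section{The exact result for three colors}\label{sec:exact}

\subsection{Stability}

We first record that good $3$-colorings of $K_{16}$ are rigid. Let $\chi_0$ be such a coloring on the vertex set $[16]$. A \emph{pattern} is a map $\pi:[16]\to[3]$, which we think of as the colors of the edges at a new vertex. Let $\Gamma(\pi)$ be the graph formed by the pairs $ij$ with $\pi(i)=\pi(j)=\chi_0(ij)$. We say that $\pi$ \emph{copies} $i$ if $\pi(j)=\chi_0(ij)$ for all $j\neq i$.

\begin{lem}\label{lem:rigid}
Let $\chi_0$ be a good $3$-coloring of $K_{16}$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Each color forms a $5$-regular graph.
\item A good $3$-coloring of $K_{16}$ that agrees with $\chi_0$ on all edges avoiding some vertex is equal to $\chi_0$.
\item If $i\ne j$ and $c\ne\chi_0(ij)$, then $\chi_0(ik)=\chi_0(jk)=c$ for some $k\notin\{i,j\}$.
\item Every $\Gamma(\pi)$ has an edge. If $\pi$ copies no vertex, then $\Gamma(\pi)$ has two disjoint edges.
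\item If $\pi$ copies $i$, and $\pi'$ differs from $\pi$ in exactly one coordinate $j\neq i$, then $\pi'$ copies no vertex.
\end{enumerate}
\end{lem}

\begin{proof}
The neighborhood of a vertex in one color carries a good $2$-coloring, so it has at most five vertices. This gives (i). By (i), the color of an edge $ij$ is determined by the colors of the other edges at $j$, which gives (ii). By (ii), recoloring $ij$ with $c$ creates a monochromatic triangle, which gives (iii).

In (iv), an edge exists because $R_3=17$. A triangle in $\Gamma(\pi)$ would be monochromatic in $\chi_0$. So if $\Gamma(\pi)$ has no two disjoint edges, all of its edges contain some vertex $i$. Replacing $i$ by the new vertex then yields a good coloring, and $\pi$ copies $i$ by (ii).

In (v), suppose that $\pi'$ copies $k$. Then $k\ne i$, and $\chi_0(il)=\chi_0(kl)$ for all $l\notin\{i,j,k\}$. By (i), some such $l$ has $\chi_0(il)=\chi_0(ik)$. The triangle $ikl$ is then monochromatic, a contradiction.
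\end{proof}

From now on, asymptotic notation refers to a sequence of $3$-colorings $\chi$ of $K_n$ with $n\to\infty$. A \emph{transversal} of sixteen disjoint sets consists of one vertex from each.

\begin{lem}\label{lem:stability}
Suppose that $\tp(\chi)\le n^2/32+o(n^2)$. Then there are a balanced partition $U_1,\dots,U_{16}$ of the vertices and a good $3$-coloring $\chi_0$ of $K_{16}$ such that, for all $i\neq j$, all but $o(n^2)$ of the edges between $U_i$ and $U_j$ have color $\chi_0(ij)$.
\end{lem}

\begin{proof}
By Fact \ref{fact:HR}, there is a fractional cover $t$ of total weight at most $n^2/32+o(n^2)$. We have $16t-F_3(t)=\min\{t,(1-t)/2\}$, so (\ref{eq:sumF}) gives
$$\sum_e\min\left\{t(e),\frac{1-t(e)}2\right\}=o(n^2).$$
If $t\ge1/3$, then $1=t+2\min\{t,(1-t)/2\}$. Hence at most $n^2/32+o(n^2)$ edges have weight at least $1/3$. The other edges form a graph $L$ with no monochromatic triangle, and hence with no $K_{17}$.

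The Erd\H{o}s--Simonovits stability theorem \cite{Simonovits} states that a $K_{17}$-free graph with $(15/32-o(1))n^2$ edges differs in $o(n^2)$ pairs from a balanced complete $16$-partite graph. Apply it to $L$, and let $U_1,\dots,U_{16}$ be the parts. With probability $1-o(1)$, a uniformly random transversal is a clique of $L$, and so induces a good coloring on the index set $[16]$.

Take two independent random transversals, and turn the first into the second one vertex at a time. With probability $1-o(1)$, all seventeen transversals in this sequence induce good colorings, and then these colorings are equal by Lemma \ref{lem:rigid}(ii). Since two independent samples agree with probability $1-o(1)$, a single good coloring $\chi_0$ occurs with probability $1-o(1)$. The lemma follows.
\end{proof}

\subsection{Packing triangles near a blow-up}

We need one result on edge colorings.

\begin{fact}[H\"aggkvist and Janssen \cite{HJ}]\label{fact:HJ}
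If each edge of $K_N$ is given a list of at least $N$ elements, then one can choose an element from each list so that edges sharing a vertex receive different elements.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every balanced blow-up of a good $3$-coloring of $K_{16}$ has $\tp(\chi)\le I_{16}(n)$. It therefore suffices to take any sequence of colorings with $\tp(\chi)\le I_{16}(n)$ and show that, for large $n$, equality holds and $\chi$ is such a blow-up.

Put $m=n/16$ and $\delta=10^{-3}$, and take $U_1,\dots,U_{16}$ and $\chi_0$ from Lemma \ref{lem:stability}. Given sixteen parts, call an edge between the $i$th and $j$th parts \emph{wrong} if its color is not $\chi_0(ij)$. There is a set $B$ of $o(n)$ vertices such that every vertex outside $B$ lies in only $o(n)$ wrong edges. Put $W_i=U_i\setminus B$.

Say that $x\in B$ has \emph{type $i$} if, for each $j\neq i$, at most $\delta m$ of the edges from $x$ to $W_j$ have a color other than $\chi_0(ij)$. Let $X\subseteq B$ be the set of vertices with no type. Choose one type for each vertex of $B\setminus X$, and let $V_i$ consist of $W_i$ and the vertices given type $i$. Then $|V_i|=m+o(n)$. With respect to $V_1,\dots,V_{16}$, there are $w=o(n^2)$ wrong edges, and each vertex of $V:=\bigcup_iV_i$ lies in at most $16\delta m$ of them. We build a packing in three steps.

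\medskip
\noindent\textbf{Step 1: the vertices of $X$.} Let $x\in X$. The edges from $x$ to a random transversal of $W_1,\dots,W_{16}$ define a random pattern with independent coordinates. We claim that, with probability at least $\rho:=3^{-16}\delta$, this pattern copies no vertex.

To see this, let $\pi$ be a most likely pattern. Each of its coordinates occurs with probability at least $1/3$, so we are done if $\pi$ copies no vertex. Suppose that $\pi$ copies $i$. Since $x$ does not have type $i$, some coordinate $j\ne i$ takes some value $c\neq\pi(j)$ with probability at least $\delta/3$. Changing $\pi(j)$ to $c$ gives a pattern of probability at least $\rho$, which copies no vertex by Lemma \ref{lem:rigid}(v). This proves the claim.

We treat the vertices of $X$ one at a time. Each will use $O(n)$ edges, so only $o(n^2)$ edges are used in this step. When we reach $x$, a random transversal therefore contains no wrong or used edge with probability $1-o(1)$. In that event, every edge of the transversal that lies in the graph $\Gamma$ of its pattern forms a monochromatic triangle with $x$.

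Order each $W_i$ at random to obtain $\min_i|W_i|$ disjoint transversals, each uniformly distributed. By Lemma \ref{lem:rigid}(iv) and the claim, each supplies on average at least $1+\rho-o(1)$ disjoint edges of this kind. We can thus add to the packing at least $(1+\rho/2)m$ triangles that pairwise meet only in $x$. Their edges opposite $x$ form a matching. So after this step, each vertex of $V$ lies in at most $|X|=o(n)$ used edges within $V$.

\medskip
\noindent\textbf{Step 2: the wrong edges.} Call an edge between two parts \emph{blocked} if it is wrong or already used. We treat the wrong edges one at a time. Let $xy$ be a wrong edge of color $c$, with $x\in V_i$ and $y\in V_j$, and take $k$ from Lemma \ref{lem:rigid}(iii). We choose an \emph{apex} $z\in V_k$ such that $xz$ and $yz$ are not blocked and $z$ has been an apex fewer than $\delta m$ times. The triangle $xyz$ is monochromatic, and we add it to the packing.

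Throughout this step, the number of blocked edges at any vertex is at most
$$16\delta m+|X|+16\delta m+2\lceil\delta m\rceil\le35\delta m.$$
The four terms count its wrong edges, the edges used in Step 1, the edges joining it to apexes, and the edges it uses as an apex. Also, at most $w/(\delta m)=o(n)$ vertices have been an apex $\delta m$ times or more. So at most $70\delta m+o(n)$ vertices of $V_k$ are excluded, and a choice of $z$ always exists.

\medskip
\noindent\textbf{Step 3: the edges inside the parts.} Every graph has an orientation in which the in-degree and out-degree of each vertex differ by at most one. By Lemma \ref{lem:rigid}(i), we can therefore orient $K_{16}$ so that each vertex has at least two out-neighbors in each color.

Let $xy$ be an edge of color $c$ inside $V_i$. Its list consists of the vertices $z$ such that $xz$ and $yz$ are not blocked and $z\in V_j$ for some arc $i\to j$ of color $c$. This list has at least $2m-70\delta m-o(n)\ge|V_i|$ elements. By Fact \ref{fact:HJ}, we can choose from the lists so that the resulting $\binom{|V_i|}2$ monochromatic triangles $xyz$ are edge-disjoint. Triangles chosen for different parts are also edge-disjoint, because the edges between $V_i$ and $V_j$ are used only by the tail of the arc joining $i$ and $j$.

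\medskip
Together, the three steps give
$$\tp(\chi)\ge(1+\rho/2)m|X|+w+\sum_{i=1}^{16}\binom{|V_i|}2.$$
Since $I_{16}(j+1)-I_{16}(j)=\lfloor j/16\rfloor$, the last sum is at least $I_{16}(n-|X|)\ge I_{16}(n)-m|X|$. Thus
$$I_{16}(n)\ge\tp(\chi)\ge I_{16}(n)+w+\rho m|X|/2.$$
It follows that $\tp(\chi)=I_{16}(n)$, that $X$ is empty, that no edge is wrong, and that $\sum_i\binom{|V_i|}2=I_{16}(n)$. The last equation forces the parts to be balanced, so $\chi$ is a balanced blow-up of $\chi_0$.
\end{proof}

\section{Clique partitions of complementary graphs}\label{sec:cp}

\subsection{Two colors}

Compared with a partition into single edges, each triangle in a clique partition saves $2$ cliques and each $K_4$ saves $5$. Following \cite{RUW}, let $\nu_4(G)$ be the largest total saving of a fractional packing of triangles and $K_4$'s in $G$. We use the following weighted form of the theorems of Haxell and R\"odl \cite{HR} and Yuster \cite{Yuster}.

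\begin{fact}[{\cite[Theorem 3.4]{RUW}}]\label{fact:RUW}
Every $G\in\mathcal G_n$ satisfies $\cp(G,4)=|E(G)|-\nu_4(G)+o(n^2)$.
\end{fact}

Call a nonnegative weighting $u$ of the edges of $G$ \emph{admissible} if every triangle has weight at least $2$ and every $K_4$ has weight at least $5$. By duality, $\nu_4(G)$ is the least total weight of an admissible weighting. Put
$$\alpha(u)=\left(1-\tfrac52u\right)^+,\qquad h(u)=\min\left\{2,\left(\tfrac52u-1\right)^+\right\},\qquad\beta(u)=\min\left\{2,\left(\tfrac52u-3\right)^+\right\},$$
so that
\begin{equation}\label{eq:split}
1-\alpha(u)+h(u)+\beta(u)=\min\left\{\tfrac52u,\,5\right\}.
\end{equation}
The condition on $K_4$'s is needed only for the next lemma, which takes the place of the one-color case of Theorem \ref{thm:dominant}. Its proof is a short case analysis, given in the Appendix.

\begin{lem}\label{lem:one}
Let $u$ be an admissible weighting of a graph. Let $H$ be the matrix with entries $h(u)$ on the edges, and $2$ on the non-edges and the diagonal. Then $H$ is dominant.
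\end{lem}

\begin{thm}\label{thm:nu4}
Every $G\in\mathcal G_n$ satisfies $\nu_4(G)+\nu_4(\overline G)\ge n(n-5)/5$.
\end{thm}

\begin{proof}
Let $u$ be a weighting of $K_n$ that is admissible on both $G$ and $\overline G$. Let $A=\alpha(u)$ on the edges of $G$, and $A=0$ elsewhere. Let $K=\beta(u)$ on the edges of $G$, $K=h(u)$ on the edges of $\overline G$, and $K=2$ on the diagonal.

For each vertex $y$, let $D_y$ be the matrix that Lemma \ref{lem:one} associates with the subgraph of $\overline G$ induced by $N(y)$. On the diagonal and on the edges of $\overline G$ we have $D_y=K$, so (\ref{eq:local}) holds there. If $xx'$ is an edge of $G$ inside $N(y)$, then $xx'y$ is a triangle of $G$, and
$$2\sqrt{A(x,y)A(x',y)}\le2-\tfrac52\big(u(xy)+u(x'y)\big)\le\min\left\{2,\tfrac52u(xx')-3\right\}\le K(x,x').$$
So Lemma \ref{lem:key} applies. We use it with the all-ones vector, do the same with $G$ and $\overline G$ exchanged, and add the two inequalities. This gives
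$$\sum_{e\in E(K_n)}\alpha(u(e))\le\sum_{e\in E(K_n)}\big(h(u(e))+\beta(u(e))\big)+2n.$$
By (\ref{eq:split}), $\binom n2\le\frac52\sum_eu(e)+2n$, and hence $\sum_eu(e)\ge n(n-5)/5$.
\end{proof}

Theorem \ref{thm:cp} follows from Theorem \ref{thm:nu4} and Fact \ref{fact:RUW}, since $\frac12-\frac15=\frac3{10}$.

\begin{remark}
Let $c_4$ be the limit of $\min_{G\in\mathcal G_n}(\nu_4(G)+\nu_4(\overline G))/n^2$. The search in \cite{RUW} gave $c_4>0.1703$. Theorem \ref{thm:nu4} gives $c_4\ge1/5$, while $K_{n/2,n/2}$ shows that $c_4\le5/24\approx0.2083$.
\end{remark}

\subsection{Three colors}

\begin{proof}[Proof of Corollary \ref{cor:cp3}]
The upper bound follows from (\ref{eq:link}) and Theorem \ref{thm:main}. For the lower bound we use a blow-up of a Ramsey coloring, as was done for two colors in \cite{DEPW,RUW}. Blow up a good $3$-coloring $\chi_0$ of $K_{16}$, with $|V_i|=3n/47+O(1)$ for $i\le15$ and $|V_{16}|=2n/47+O(1)$. For $i\le15$, give the edges inside $V_i$ the color of the edge from $i$ to $16$. Assign weight $1$ to the edges between parts, $-1$ to the edges inside $V_1,\dots,V_{15}$, and $-2$ to the edges inside $V_{16}$.

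We claim that every monochromatic clique has weight at most $1$. Such a clique meets at most two parts, and the claim is clear if it meets only one. Suppose that it has $k$ vertices in $V_i$ and $l$ in $V_j$, where $i<j$. If $j\le15$, then $k=1$ or $l=1$, because the triangle $\{i,j,16\}$ is not monochromatic in $\chi_0$. If, say, $l=1$, the weight is $k-\binom k2\le1$. If $j=16$, the weight is
$$kl-\binom k2-2\binom l2\le\binom{l+1}2-2\binom l2=\frac{l(3-l)}2\le1.$$
Hence $\sum_i\cp(G_i)$ is at least the total weight, which is
$$\binom n2-2\sum_{i=1}^{15}\binom{|V_i|}2-3\binom{|V_{16}|}2=\left(\frac12-\frac3{47}\right)n^2+O(n).\qedhere$$
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:one}}

\begin{proof}
We begin with the symmetrization of Motzkin and Straus \cite{MS}. Let $Q$ be the minimum of $p^THp$ over probability vectors $p$. We must show that $Q\ge1$. Choose a minimizer $p$ whose support $S$ is as small as possible. Then $(Hp)_x=Q$ for all $x\in S$.

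If $H(x,x')=2$ for distinct $x,x'\in S$, then $p^THp$ changes linearly as mass is moved between $x$ and $x'$, and we could shrink the support. So every pair in $S$ is an edge with $h(u)<2$, and on these pairs $H\ge\frac52u-1$. Consequently, every triangle in $S$ has $H$-weight at least $2$, and every $K_4$ in $S$ has $H$-weight at least $13/2$.

It suffices to find a nonnegative vector $\lambda$ supported in $S$, with sum $\Lambda>0$, such that
$$(H\lambda)_x\ge\Lambda\qquad\text{for all }x\in S,$$
since then $Q\Lambda=\lambda^THp\ge\Lambda$. If $|S|\le2$, the indicator vector of $S$ works. Otherwise, let $T=\{1,2,3\}$ be a triangle in $S$ of least $H$-weight $\tau\ge2$. We consider three cases.

\begin{itemize}[leftmargin=5em]
\item[Case I:] Suppose that $\tau\le5/2$. Put
$$\lambda_1=2+H(2,3),\qquad\lambda_2=2+H(1,3),\qquad\lambda_3=2+H(1,2),$$
and $\lambda=0$ elsewhere. Then $\Lambda=6+\tau\ge8$ and each $\lambda_i\le4$. We have
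$$(H\lambda)_1=4+2\tau+2H(1,2)H(1,3)\ge\Lambda,$$
and likewise at $2$ and $3$. For $x\in S\setminus T$ we have $\sum_{i\in T}H(x,i)\ge13/2-\tau\ge4$. So the three nonnegative numbers $2-H(x,i)$ sum to at most $2$, and
$$(H\lambda)_x=2\Lambda-\sum_{i\in T}\lambda_i\big(2-H(x,i)\big)\ge2\Lambda-8\ge\Lambda.$$

\item[Case II:] Suppose that $\tau>5/2$ and that $H(y,z)\le1/2$ for some $y,z\in S$. Let $\lambda$ be the indicator vector of $\{y,z\}$. Then $H\lambda$ is at least $2$ at $y$ and $z$, and at least $\tau-1/2>2$ at every other vertex of $S$.

\item[Case III:] Suppose that $H(y,z)>1/2$ for all $y,z\in S$. Let $\lambda$ be the indicator vector of $T$, so that $H\lambda\ge3$ on $T$. Let $x\in S\setminus T$. Summing the weights of the three triangles formed by $x$ and an edge of $T$ gives $2(H\lambda)_x+\tau\ge3\tau$. Hence $(H\lambda)_x\ge\max\{\tau,\,13/2-\tau\}>3$.
\end{itemize}
In each case $\lambda$ has the required property, so $Q\ge1$.
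\end{proof}

\end{document}
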